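\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}
\newcommand{\F}{{\bf F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rb}{\bar\rho}
\newcommand{\pf}{\noindent{\bf Proof:}~}

\title{Parabolic representations of small knots\\ and the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of B\'enard and Detcherry: for a small knot $K$, the irreducible parabolic characters whose longitude has trace $-2$ outnumber those whose longitude has trace $2$ by exactly $(\det K-1)/2$, counting multiplicity. The proof is by reduction modulo $2$. We deduce that a small knot has an irreducible boundary-unipotent representation in $\SL(2,\C)$ if and only if it is not 2-bridge.
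\end{abstract}

\section{Introduction}

Let $K$ be a non-trivial knot in $S^3$, with group $\Gamma$, meridian $\mu$ and preferred longitude $\lambda$. A representation $\rho:\Gamma\to\SL(2,\C)$ is {\em parabolic}, or a {\em p-rep}, if $\tr\rho(\mu)=2$. If $\rho$ is also irreducible, then $\rho(\lambda)$ has trace $2$ or $-2$, and we call $\rho$ {\em positive} or {\em negative} accordingly. The knot is {\em small} if its exterior contains no closed essential surface. A small knot has finitely many conjugacy classes of irreducible p-reps. We write $n_+$ and $n_-$ for the numbers of positive and negative classes, counted with their multiplicities in the character scheme (see \S 2.1).

Finding either number usually takes a large elimination. We show that their difference is given by the determinant $\det K=|\Delta_K(-1)|$, where $\Delta_K$ is the Alexander polynomial.

\begin{theorem}\label{main}
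Let $K$ be a small knot. Then
$$n_--n_+=\frac{\det K-1}{2}.$$
\end{theorem}

This was conjectured by B\'enard and Detcherry; we take the statement from \cite[\S 1.1]{CKKY}. The case of 2-bridge knots goes back to Riley \cite{Ri}. Cho, Kim, Kim and Yoon \cite{CKKY} checked the conjecture by computer for the 1958 small knots with at most 12 crossings. They also found that the multiplicities cannot be ignored, and that the formula fails for ten of the 926 large knots in that range for which $n_\pm$ are finite. For other recent work on parabolic characters see \cite{GM}.

Our starting point is the idea that Reid and Walsh \cite{RW}, building on \cite{Ri}, used to exclude hidden symmetries for non-arithmetic 2-bridge knots. At a prime above $2$ a parabolic element becomes an involution. A p-rep of a 2-bridge knot therefore becomes dihedral, and one can count p-reps by counting dihedral quotients. For a general knot the reduction need not be dihedral, and many p-reps can have the same reduction. We show that positive and negative p-reps cancel over each non-dihedral reduction, and that exactly one negative p-rep is left over each dihedral one.

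A positive p-rep is one that sends the whole peripheral subgroup to unipotent matrices. Theorem \ref{main} lets us decide which small knots have one.

\begin{corollary}\label{twobridge}
A small knot has a positive irreducible p-rep if and only if it is not a 2-bridge knot.
\end{corollary}

In particular every small non-alternating knot has one, as was observed for non-alternating knots up to 12 crossings in \cite{CKKY}. The corollary is proved in \S 5, along with an application to Dehn surgery.

\section{Preliminaries}

This section reduces Theorem \ref{main} to a local question in characteristic $2$, and collects the algebra used to answer it.

\medskip
\noindent{\bf Notation:}~We put $d=(\det K-1)/2$. The algebraic closure of the field with two elements is $\F$, and $W$ is its ring of Witt vectors. Thus $W$ is a complete discrete valuation ring of characteristic $0$ with $W/2W=\F$. We let $E$ be an algebraic closure of $W[1/2]$. A {\em meridian} is a conjugate of $\mu$. The {\em embedding dimension} of a local ring with maximal ideal $\m$ is $\dim\m/\m^2$. Note that the element $2$ may contribute to it.

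\subsection{Standard form and multiplicities}

A p-rep over a commutative ring $A$ is a homomorphism $\rho:\Gamma\to\SL(2,A)$ with $\tr\rho(\mu)=2$. Fix meridians $x_1=\mu,x_2,\dots,x_k$ that generate $\Gamma$, and put $y_j=\tr\rho(x_1x_j)-2$. Over a field, $\rho$ is irreducible exactly when some $y_j$ is non-zero. Following \cite{Ri,RW}, we say that $\rho$ is in {\em standard form} at $j$ if
$$\rho(x_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(x_j)=\begin{pmatrix}1&0\\y_j&1\end{pmatrix},\qquad y_j\in A^\times.$$
In this case, because $\lambda$ commutes with $x_1$, we have
\begin{equation}\label{w}
\rho(\lambda)=\begin{pmatrix}w&*\\0&w\end{pmatrix}\quad\hbox{with}\quad w^2=1.
\end{equation}

\begin{lemma}\label{standard}
Let $\rho$ be a p-rep over a local ring $A$ for which $y_j$ is a unit. Then a unique element of $\PGL(2,A)$ conjugates $\rho$ into standard form at $j$.
\end{lemma}

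\pf The matrices $N=\rho(x_1)-1$ and $N'=\rho(x_j)-1$ have trace and determinant zero. Hence $N^2=N'^2=0$ and $NN'+N'N=y_j$, so that $NN'/y_j$ is an idempotent of rank one. Let $f$ generate its image. Then $\rho$ is in standard form in the basis $f,\ N'f/y_j$. Every basis giving standard form arises in this way, and $f$ is unique up to a unit.\qed

\medskip
The p-reps in standard form at $j$ are the points of a finitely generated ring $S_j$, generated by their matrix entries, and (\ref{w}) defines an element $w\in S_j$. The parabolic character scheme of \cite{CKKY} is the quotient by conjugation of the scheme of complex p-reps. By Lemma \ref{standard}, its open subset $y_j\ne0$ is $\Spec(S_j\otimes\C)$. The {\em multiplicity} of an irreducible p-rep is the length of the corresponding local ring.

Now let $\rb$ be an irreducible p-rep over $\F$, in standard form at $j$. Let $R(\rb)$ be the completion of $S_j\otimes W$ at the maximal ideal given by $\rb$. By Lemma \ref{standard} this ring classifies lifts of $\rb$ up to conjugacy, so it is independent of $j$ and of the generators $x_2,\dots,x_k$.

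We call $\rb$ {\em isolated} if it is an isolated point of $\Spec(S_j\otimes\F)$. In that case $R(\rb)$ is a finite $W$-module and, as $W$ is complete, a direct factor of the ring $S_j\otimes W$. We then define $n_\pm(\rb)$ to be the dimension of the $(\pm1)$-eigenspace of multiplication by $w$ on $R(\rb)\otimes_WE$.

\subsection{Small knots}

The next lemma is a standard consequence of the work of Culler and Shalen.

\begin{lemma}\label{tree}
Let $K$ be small, and let $L$ be a discretely valued field with valuation ring $O$. Then every p-rep over $L$ is conjugate to a p-rep over $O$.
\end{lemma}

\pf We may assume that $\rho$ is non-trivial. The matrices $\rho(\mu)$ and $\rho(\lambda)$ commute and have traces $\pm2$, so the peripheral subgroup fixes a vertex of the tree of $\SL(2,L)$. If $\Gamma$ fixed no vertex, then \cite[Proposition 2.3.1]{CS} would give an essential surface disjoint from the boundary of the exterior. So $\Gamma$ fixes a vertex.\qed

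\begin{proposition}\label{sum}
Let $K$ be small. Then there are finitely many conjugacy classes of irreducible p-reps $\rb$ over $\F$, and $n_\pm=\sum_{\rb}n_\pm(\rb)$.
\end{proposition}

\pf Suppose that $\Spec(S_j\otimes\F)$ or $\Spec(S_j\otimes E)$ contained a curve. Its points are pairwise non-conjugate irreducible representations, so some trace is non-constant on it. That trace has a pole at a valuation of the function field, contrary to Lemma \ref{tree}. So these schemes are finite. As $S_j$ is defined over $\Z$, we may compute $n_\pm$ over $E$ instead of $\C$.

By Lemma \ref{tree}, an irreducible p-rep over $E$ is conjugate to a p-rep $\rho$ over the valuation ring $(O,\m)$ of a finite extension of $W[1/2]$. Suppose its reduction were reducible. The diagonal characters of the reduction kill $\mu$, so the reduction is unipotent. The image of $\Gamma$ in each $\SL(2,O/\m^r)$ is then a finite $2$-group with cyclic abelianization, and so is cyclic. This makes $\rho$ abelian, which it is not.

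Thus each irreducible p-rep over $E$ has an irreducible reduction, determined up to conjugacy by its character. Those reducing to $\rb$ are the points of $\Spec(R(\rb)\otimes_WE)$. They have the same multiplicities there as in $\Spec(S_j\otimes E)$, because $R(\rb)$ is a direct factor of $S_j\otimes W$.\qed

\subsection{Dihedral representations}

An irreducible p-rep over $\F$ is {\em dihedral} if, in some basis, all meridians are sent to antidiagonal matrices.

\begin{lemma}\label{dihedral}
(i)~There are exactly $d$ conjugacy classes of dihedral p-reps over $\F$.

\smallskip
\noindent(ii)~Let $\rho$ be a p-rep over a local $\F$-algebra $A$ which sends a generating set of meridians to antidiagonal matrices. Then $\rho$ is conjugate to a p-rep over $\F$.
\end{lemma}

\pf Let $H$ be the first homology group of the double cover of $S^3$ branched over $K$. It has odd order $\det K$, and the covering involution acts on it by $-1$.

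In (ii), the index two subgroup of $\Gamma$ is sent to diagonal matrices, and $\rho(\mu)^2=1$. So this subgroup acts by $\chi\oplus\chi^{-1}$ for a character $\chi:H\to A^\times$. All roots of unity of odd order in $A$ lie in $\F$. A diagonal conjugation turns $\rho(\mu)$ into $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and (ii) follows.

Conversely, since $\Gamma$ maps onto $H\rtimes\Z/2\Z$, each $\chi:H\to\F^\times$ gives such a p-rep. It is irreducible when $\chi\neq1$, and its conjugacy class determines $\chi$ up to inversion. This proves (i).\qed

\subsection{Periodic complexes}

The difference $n_-(\rb)-n_+(\rb)$ is a Herbrand quotient.

\begin{lemma}\label{herbrand}
Let $w$ be an involution of a finite $W$-module $R$, with $(\pm1)$-eigenspaces of dimension $r_\pm$ on $R\otimes_WE$. Then
$$r_--r_+=\len\frac{\ker(w+1)}{(w-1)R}-\len\frac{\ker(w-1)}{(w+1)R}.$$
\end{lemma}

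\pf The right side is additive in exact sequences and vanishes on modules of finite length (compare \cite[Chapter VIII, \S 4]{Se}). So it is enough to check the cases $R=W$, $w=\pm1$, which are immediate.\qed

\medskip
Let $g_0,\dots,g_{m-1},h_0,\dots,h_{m-1}$ be elements of a commutative ring $B$ with $\sum g_ih_i=0$. Take the exterior algebra over $B$ on generators $\epsilon_0,\dots,\epsilon_{m-1}$, graded by parity. Write $\epsilon_i$ also for left multiplication by $\epsilon_i$, and $\iota_i$ for the dual contraction. The operator $\partial=\sum(g_i\iota_i+h_i\epsilon_i)$ has square zero, and we denote the resulting complex by $C(g,h)$.

This is a Koszul matrix factorization, and the facts below are familiar in that theory; see \cite{BEH,KR}, and \cite{PV} for its use as a localized Euler class. We include the short proofs.

\begin{lemma}\label{koszul}
(i)~Exchanging $g_i$ and $h_i$ for one index $i$ exchanges the even and odd homology of $C(g,h)$.

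\smallskip
\noindent(ii)~If $g_i$ is not a zero divisor, the homology is unchanged on deleting the pair $(g_i,h_i)$ and replacing $B$ by $B/(g_i)$.

\smallskip
\noindent(iii)~Suppose that $B$ is a regular local ring of dimension $m$, and that the $g_i$ and $h_i$ together generate its maximal ideal $\m$. Let $e$ be the embedding dimension of $B/(g_0,\dots,g_{m-1})$. Then the homology of $C(g,h)$ is one copy of $B/\m$, in degree $e$ modulo $2$.
\end{lemma}

\pf For (i), conjugation by the odd automorphism $\iota_i-\epsilon_i$ carries one differential to minus the other.

For (ii), write elements as $x+\epsilon_iy$, where $x,y$ do not involve $\epsilon_i$, and let $\partial'$ be the sum of the other terms of $\partial$. Then
$$\partial(x+\epsilon_iy)=(\partial'x+g_iy)+\epsilon_i(h_ix-\partial'y).$$
Sending $x+\epsilon_iy$ to $x$ modulo $g_i$ is a surjective chain map to the smaller complex. A cycle $g_ix+\epsilon_iy$ in its kernel has $y=-\partial'x$, and so equals $\partial(\epsilon_ix)$. Thus the kernel is acyclic.

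For (iii), view the $g_i$ and $h_i$ as linear forms on $T=(\m/\m^2)^*$. Choose a set $J$ of indices so that the $g_i$ with $i\in J$ are a basis for the span of all the $g_i$. Then $|J|=m-e$. We claim that the $g_i$ with $i\in J$ and the $h_i$ with $i\notin J$ form a regular system of parameters.

Suppose they all vanish on $t\in T$. Then every $g_i(t)$ is zero. As $B$ is regular, the quadratic form $\sum g_ih_i$ on $T$ is zero. Polarizing gives $\sum_{i\in J}h_i(t)\,g_i=0$ on $T$, so $h_i(t)=0$ for $i\in J$ also. Hence $t=0$, proving the claim. Now apply (i) to the $e$ indices outside $J$, and then apply (ii) $m$ times.\qed

\section{Proof of Theorem \ref{main}}

By Proposition \ref{sum} and Lemma \ref{dihedral}(i), it is enough to prove the next two theorems. Both hold for every knot.

\begin{theorem}\label{local}
Let $\rb$ be an isolated irreducible p-rep over $\F$, and let $e(\rb)$ be the embedding dimension of $R(\rb)/(w-1)$. Then $R(\rb)$ is a free $W$-module, and
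$$n_-(\rb)-n_+(\rb)=\begin{cases}(-1)^{e(\rb)}&\hbox{if $\rb$ is dihedral,}\\ 0&\hbox{otherwise.}\end{cases}$$
\end{theorem}

\begin{theorem}\label{parity}
If $\rb$ is dihedral, then $e(\rb)$ is even.
\end{theorem}

Theorem \ref{parity} is the subject of \S 4. Here we prove Theorem \ref{local}, for which we need equations for $R(\rb)$.

We describe representations as fixed points of a braid, as in \cite{Li}. Write $K$ as the closure of a braid $\beta$ on $k$ strands. After a stabilization we may assume that {\em $k$ is even}. The braid group acts on $k$-tuples in any group $G$: the generator $\sigma_i$ replaces $(A_i,A_{i+1})$ by $(A_iA_{i+1}A_i^{-1},A_i)$. This preserves the product $A_1\cdots A_k$. By Artin's presentation, the tuples fixed by $\beta$ are the tuples $(\rho(x_1),\dots,\rho(x_k))$ for homomorphisms $\rho:\Gamma\to G$, where $x_1=\mu,\dots,x_k$ are the meridians of the strands.

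We also encode parabolic matrices by vectors, as in \cite{IK,CKKY}. For a column vector $v=(a,b)$, put
$$[v]=\begin{pmatrix}1-ab&a^2\\-b^2&1+ab\end{pmatrix}.$$
Then $[Av]=A[v]A^{-1}$ for $A\in\SL(2)$. The braid action therefore lifts to $k$-tuples of vectors, with $\sigma_i$ replacing $(v_i,v_{i+1})$ by $([v_i]v_{i+1},v_i)$. This action is defined over $\Z$ and commutes with $\SL(2)$. We write $\beta(v_1,\dots,v_k)=(v_1',\dots,v_k')$, so that
\begin{equation}\label{product}
[v_1']\cdots[v_k']=[v_1]\cdots[v_k].
\end{equation}
Over $\C$, the following description of the sign of a p-rep appears in \cite{CKKY}.

\begin{lemma}\label{vectors}
Over any commutative ring, the rule $\rho(x_i)=[v_i]$ is a bijection from the tuples with $v_1=(1,0)$ and $v_i'=v_i$ for all $i\ge2$ to the p-reps with $\rho(x_1)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Moreover $v_1'=wv_1$.
\end{lemma}

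\pf For such a tuple, (\ref{product}) gives $[v_1']=[v_1]$, so $\rho$ is a p-rep. There are words $\omega_i$ and a $k$-cycle $\nu$ with $v_i'=\omega_i([v_1],\dots,[v_k])\,v_{\nu(i)}$, and the relations of $\Gamma$ are $x_i=\omega_ix_{\nu(i)}\omega_i^{-1}$. Given $\rho$, the equations $v_i=\rho(\omega_i)v_{\nu(i)}$ for $i\ge2$ determine the $v_i$ one at a time from $v_1$, and they force $[v_i]=\rho(x_i)$. This gives the inverse map.

Finally, $v_1'=\rho(\omega_1\omega_{\nu(1)}\cdots\omega_{\nu^{k-1}(1)})v_1$. This word is read off by following the knot once, so it is $\lambda^{\pm1}$ times a power of $\mu$.\qed

\medskip
Let $\rb$ be in standard form at $j$. Standard form corresponds to $v_1=(1,0)$ and $v_j=(0,b)$ with $b$ a unit, which leaves $2k-3$ free coordinates. Let $(B,\m)$ be the completed local ring of this space of tuples over $W$, at the tuple given by $\rb$. It is a power series ring over $W$ in $2k-3$ variables, and so is regular of dimension $m=2k-2$.

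Let $g_1,\dots,g_m\in B$ be the coordinates of the vectors $v_i'-v_i$ for $2\le i\le k$, and let $I$ be the ideal they generate. By Lemma \ref{vectors}, $R(\rb)=B/I$. Write $v_1'=(w,c)$ with $w,c\in B$. By the same lemma $c\in I$, and $w$ lifts the element of $R(\rb)$ of that name. In particular $w\equiv1$ modulo $\m$.

\begin{lemma}\label{equations}
After renumbering the $g_a$, we have $I=(g_1,\dots,g_{m-1})$ and
$$w^2-1=g_1h_1+\dots+g_{m-1}h_{m-1}$$
for some $h_a\in B$. These can be chosen so that the ideal $I'=I+(2,h_1,\dots,h_{m-1})$ is $\m$ if $\rb$ is dihedral, and is $B$ otherwise.
\end{lemma}

\pf Put $P=[v_2]\cdots[v_k]$ and $P'=[v_2']\cdots[v_k']$. By (\ref{product}), $P'P^{-1}=[v_1']^{-1}[v_1]$. Expanding $P'$ as a polynomial in the coordinates of the $v_i'-v_i$, we get
\begin{equation}\label{expand}
\begin{pmatrix}wc&1+wc-w^2\\c^2&c^2-wc\end{pmatrix}=P'P^{-1}-1=\sum_{a=1}^mg_aH_a,
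\end{equation}
where the matrix $H_a$ is congruent modulo $I$ to the coefficient of the corresponding linear term.

Modulo $2$, the derivative of $v\mapsto[v]$ in the direction $\delta$ is the scalar matrix $\det(v,\delta)$, and $[v]^{-1}=[v]$. So modulo $2$ the linear part of $P'P^{-1}$ is $\sum_{i\ge2}\det(v_i,v_i'-v_i)M_i$, where
$$M_i=([v_2]\cdots[v_{i-1}])\,[v_i]\,([v_2]\cdots[v_{i-1}])^{-1}.$$
Thus if $v_i=(a_i,b_i)$, the two matrices $H_a$ belonging to the index $i$ are $b_iM_i$ and $a_iM_i$ modulo $I+(2)$. One of $a_i,b_i$ is a unit, since $\rb(x_i)\ne1$. Put $M_1=[v_1]$. Modulo $I$, the matrices $M_1,\dots,M_k$ are the images of meridians that generate $\Gamma$.

Set $r_a=(H_a)_{21}-(c/w)(H_a)_{11}$ and $f_a=(H_a)_{11}-(H_a)_{12}$. Then (\ref{expand}) gives
$$\sum g_ar_a=0\qquad\hbox{and}\qquad\sum g_af_a=w^2-1.$$
As $\rb$ is irreducible, some $M_i$ is not upper triangular modulo $\m$. So some $r_a$ is a unit, say $r_m$, and $g_m$ is redundant as a generator of $I$. Put $\kappa=f_m/r_m$ and $h_a=f_a-\kappa r_a$. Then $h_m=0$ and $\sum g_ah_a=w^2-1$, as required.

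It remains to find $I'$. Modulo $I$ we have
$$h_a\equiv\tr(H_aZ)\quad(1\le a\le m),\qquad\hbox{where}\quad Z=\begin{pmatrix}1&-\kappa\\-1&0\end{pmatrix}.$$
Note also that $\tr(M_1Z)=0$.

Suppose that $A=B/I'$ is not zero. It is then a complete local $\F$-algebra in which $\tr(M_iZ)=0$ for every $i$. Since $\tr Z=1$ and $2=0$, Hensel's lemma shows that $Z$ has two eigenvalues in $A$, with sum and difference $1$. So $Z$ is diagonal in some basis. Each $M_i$ has trace zero, so its two diagonal entries in this basis are equal. Their common value is $\tr(M_iZ)=0$, and hence all the $M_i$ are antidiagonal.

It follows that $\rb$ is dihedral. Moreover, by Lemma \ref{dihedral}(ii) and the uniqueness of standard form, the p-rep over $A$ has all its entries in $\F$. These entries topologically generate $A$, so $A=\F$ and $I'=\m$.

Conversely, suppose that $\rb$ is dihedral. Modulo $\m$, the $M_i$ and $H_a$ then lie in a 2-dimensional space of matrices. This space is spanned by $M_1$ and $H_m$, since the first is upper triangular and the second is not. The functional $\tr(\,\cdot\,Z)$ kills both. So every $h_a$ lies in $\m$, and $I'\ne B$.\qed

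\medskip
\noindent{\bf Proof of Theorem \ref{local}:}~Write $R=R(\rb)$. As $\rb$ is isolated, $g_1,\dots,g_{m-1},2$ is a system of parameters of the regular ring $B$, and hence a regular sequence. In particular $R$ is free over $W$.

Put $g_0=w-1$ and $h_0=-(w+1)$. By Lemma \ref{equations}, $\sum_{a=0}^{m-1}g_ah_a=0$, so we may form $C(g,h)$. Apply Lemma \ref{koszul}(ii) to $g_1,\dots,g_{m-1}$. The even and odd homology groups of $C(g,h)$ become
$$\ker(w+1)/(w-1)R\qquad\hbox{and}\qquad\ker(w-1)/(w+1)R,$$
with kernels taken in $R$. By Lemma \ref{herbrand}, the Euler characteristic of $C(g,h)$ is $n_-(\rb)-n_+(\rb)$.

If $\rb$ is not dihedral, some $h_a$ is a unit, and the homology vanishes by parts (i) and (ii) of Lemma \ref{koszul}. If $\rb$ is dihedral, then the $g_a$ and $h_a$ generate $\m$, because $g_0+h_0=-2$. As $B/(g_0,\dots,g_{m-1})=R/(w-1)$, part (iii) gives the Euler characteristic $(-1)^{e(\rb)}$.\qed

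\section{Dihedral representations and parity}

We now prove Theorem \ref{parity}. In \S 4.1 we express $e(\rb)$ through the fixed space of a linear map. In \S 4.2 we show that this map preserves a quadratic form, and use the form to move the computation to an abelian representation. The use of a quadratic form to show that a parity is constant is in the spirit of Mumford \cite{Mu}.

\subsection{The tangent map of the braid}

Over $\F$, the matrix $[v]$ is antidiagonal exactly when $v=(t,t^{-1})$ for some $t\ne0$. Identify the torus $\mathcal T=(\F^\times)^k$ with the set of $k$-tuples of such vectors. The generator $\sigma_i$ replaces $(t_i,t_{i+1})$ by $(t_i^2/t_{i+1},t_i)$. So the braid group acts on $\mathcal T$ by automorphisms of algebraic groups.

Let $t\in\mathcal T$. In this section $\m$ denotes the maximal ideal of the local ring at $t$ of the space of all $k$-tuples of vectors over $W$. This ring is regular of dimension $2k+1$. Let $x\mapsto\tilde x$ be the multiplicative (Teichm\"uller) lift $\F^\times\to W^\times$, and write
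$$v_i=\bigl(\tilde t_i(1+\xi_i),\ \tilde t_i^{\,-1}(1+\eta_i)\bigr).$$
Let $\theta$ be the class of $2$ in $\m/\m^2$. The coordinates $\theta,\xi_i,\eta_i$ identify $(\m/\m^2)^*$ with a fixed vector space $V=\F^{2k+1}$. Put $u_i=\xi_i+\eta_i$. The two diagonal entries of $[v_i]$ lie in $\m$, and have classes $u_i$ and $u_i+\theta$.

A braid $\sigma$ induces a map $D_\sigma(t):V\to V$ from the tangent space at $t$ to the tangent space at $\sigma t$. Put $q=t_{i+1}^2/t_i^2$. Computing $[v_i]v_{i+1}$ modulo $\m^2$, and using $-1=1-2$, we find that $D_{\sigma_i}(t)$ is given by
\begin{equation}\label{tangent}
\begin{aligned}
\xi_i'&=\eta_{i+1}+qu_i,&\qquad\xi_{i+1}'&=\xi_i,\\
\eta_i'&=\xi_{i+1}+\theta+q^{-1}(u_i+\theta),&\qquad\eta_{i+1}'&=\eta_i,
\end{aligned}
\end{equation}
with the other coordinates unchanged. It follows that the entries of every $D_\sigma(t)$ lie in $\Lambda=\F[t_1^{\pm1},\dots,t_k^{\pm1}]$. For a point $t$ fixed by $\beta$, set
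$$F(t)=\dim\ker(D_\beta(t)-1).$$
This is the embedding dimension at $t$ of the fixed scheme of $\beta$ over $W$.

\begin{lemma}\label{values}
(i)~If $\rb$ is dihedral, then $e(\rb)+3=F(t)$ for some $t\in\mathcal T$ fixed by $\beta$.

\smallskip
\noindent(ii)~$F(1,\dots,1)=3$.
\end{lemma}

\pf By Lemma \ref{vectors}, $R(\rb)/(w-1)$ is a completed local ring of the scheme of tuples that are in standard form and fixed by $\beta$. On the open set where $\det(v_1,v_j)$ is invertible, the whole fixed scheme of $\beta$ is the product of this scheme with $\SL(2)$. The latter is smooth over $W$ of relative dimension $3$. An element of $\SL(2,\F)$ carries the tuple of $\rb$ into $\mathcal T$, and (i) follows.

The point $(1,\dots,1)$ is fixed by every braid, and there $q=1$. By (\ref{tangent}), $\sigma_i$ exchanges $u_i$ and $u_{i+1}$. Since $\beta$ induces a $k$-cycle, a fixed vector has all its $u_i$ equal. On the subspace where this holds, $\sigma_i$ exchanges $\xi_i$ and $\xi_{i+1}$. So the fixed vectors are given by a common value of the $u_i$, a common value of the $\xi_i$, and an arbitrary value of $\theta$.\qed

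\subsection{Proof of Theorem \ref{parity}}

By Lemma \ref{values}, it suffices to show that $F(t)$ has the same parity at all fixed points of $\beta$ in $\mathcal T$. Define linear forms on $V$ by
$$\zeta=\sum_{i\ \rm odd}\xi_i+\sum_{i\ \rm even}\eta_i,\qquad
z_i=\begin{cases}u_i&i\hbox{ odd,}\\u_i+\theta&i\hbox{ even.}\end{cases}$$
Let $Y_i$ be $t_i^2$ for odd $i$ and $t_i^{-2}$ for even $i$, and let $c_i=Y_1^2\cdots Y_{i-1}^2Y_i$. Consider the quadratic form
$$Q_t=\zeta^2+\theta\zeta+\sum_{i<j}\frac{c_i}{c_j}\,z_i(z_j+\theta).$$
Let $V_0$ be the subspace on which $\theta$, $\zeta$ and all the $z_i$ vanish. Then $Q_t$ is a form on $\overline V=V/V_0$, a space of even dimension $k+2$.

\begin{lemma}\label{form}
For every braid $\sigma$ and every $t\in\mathcal T$ we have $Q_{\sigma t}\circ D_\sigma(t)=Q_t$. The polar form of $Q_t$ on $\overline V$ is non-degenerate.
\end{lemma}

\pf Let $\Phi$ be the $(1,1)$ entry of $[v_1]\cdots[v_k]$, a function invariant under the braid group. Expand it as a sum of products of entries. As $k$ is even, each product contains an even number of diagonal entries. Modulo $\m^3$ only the products with none or two survive.

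Put $\tau=Y_1\cdots Y_k$. The product with no diagonal entry is $(-1)^{k/2}\tilde\tau(1+x)^2$, where $x\in\m$ has class $\zeta$. The element $(1+x)^2-1=x^2+2x$ lies in $\m^2$, and has class $\zeta^2+\theta\zeta$ in $\m^2/\m^3$.

Now take the product with diagonal entries in positions $i<j$. These entries have classes $z_i$ and $z_j+\theta$. The entry in any other position $l$ reduces to $Y_l^{-1}$ if $i<l<j$, and to $Y_l$ otherwise. So the product has class $\tau(c_i/c_j)z_i(z_j+\theta)$.

We conclude that $(-1)^{k/2}\Phi/\tilde\tau-1$ lies in $\m^2$, and that its class in $\m^2/\m^3$ is $Q_t$. Since $\tau$ is the value of $\Phi$ at $t$, it is the same at $t$ and $\sigma t$. The first assertion now follows from the invariance of $\Phi$.

For the second, take a vector in the radical of the polar form on $\overline V$. Pairing it with the $\zeta$-direction shows that $\theta=0$. Its $z$-coordinates then lie in the kernel of the alternating matrix with entries $c_i/c_j$ for $i<j$. The first two rows of this matrix are proportional beyond the second column. So a simultaneous row and column operation leaves $c_1/c_2$ as the only non-zero entry of the first row. By induction the Pfaffian is $(c_1/c_2)(c_3/c_4)\cdots(c_{k-1}/c_k)\neq0$. Hence all the $z_i$ vanish, and pairing with the $\theta$-direction gives $\zeta=0$.\qed

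\medskip
Thus $V_0$ is the radical of the polar form on $V$ for every $t$, and $D_\sigma(t)$ induces an isometry $\overline D_\sigma(t):(\overline V,Q_t)\to(\overline V,Q_{\sigma t})$.

\begin{lemma}\label{quotient}
If $\beta t=t$, then $F(t)=\dim\ker(\overline D_\beta(t)-1)$.
\end{lemma}

\pf Let $V_1$ be the subspace on which $\theta$ and all the $u_i$ vanish. It has coordinates $\xi_1,\dots,\xi_k$, and by (\ref{tangent}) the map $D_\beta(t)$ permutes these by a $k$-cycle. So $(D_\beta(t)-1)V_1$ is the hyperplane $\sum\xi_i=0$ of $V_1$, which is $V_0$. Hence $D_\beta(t)-1$ and $\overline D_\beta(t)-1$ have the same cokernel.\qed

\medskip
We need two classical facts about non-degenerate quadratic forms of even rank in characteristic $2$; see \cite[Chapter IV]{Kn} and \cite[Chapter 11]{Ta}.
\begin{enumerate}
\item Over $\F$, the maximal totally singular subspaces fall into two families. For a form over a ring, the families make up an \'etale double cover, namely the spectrum of the center of the even Clifford algebra. This cover is compatible with isometries and with base change.
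\item An isometry $g$ of a form over $\F$ exchanges the two families if and only if the rank of $g-1$ is odd. This parity is the Dickson invariant of $g$.
\end{enumerate}

Let $\widetilde{\mathcal T}\to\mathcal T$ be the double cover given by the forms $Q_t$. By Artin--Schreier theory it has an equation $r^2+r=f(t)$, and its isomorphism class determines $f\in\Lambda$ up to adding elements $h^2+h$.

Call $f$ {\em reduced} if none of its monomials has all exponents even. Each class has a reduced representative. Indeed, constants can be removed because $\F$ is algebraically closed, and a non-constant term that is a square can be replaced by its square root. The reduced representative is unique. For if $h$ is non-constant, choose a monomial of $h$ whose exponent vector has greatest Euclidean norm; its square then occurs in $h^2+h$. From now on we take $f$ to be reduced.

The isometries $\overline D_\beta(t)$ lift $\beta$ to an automorphism of $\widetilde{\mathcal T}$. So $f\circ\beta$ and $f$ define isomorphic covers. But $\beta$ acts on monomials through an automorphism of the lattice $\Z^k$, so $f\circ\beta$ is also reduced. Therefore $f\circ\beta=f$. The lift then has the form
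$$(t,r)\longmapsto(\beta t,\ r+\delta),$$
where $\delta\in\Lambda$ satisfies $\delta^2+\delta=0$. Hence $\delta$ is the constant $0$ or $1$.

It follows that $\overline D_\beta(t)$ exchanges the two families at every fixed point $t$ of $\beta$, or at none. By the second fact and Lemma \ref{quotient}, the parity of $F(t)$ does not depend on the fixed point. Lemma \ref{values} now gives $e(\rb)+3\equiv3$ modulo $2$. This proves Theorem \ref{parity}, and with it Theorem \ref{main}.\qed

\section{Applications and examples}

\subsection{}
We first determine $n_+$ and $n_-$ separately. Let $\mathcal X$ be the scheme of all irreducible $\SL(2,\C)$-characters of $\Gamma$, and let $I_\gamma$ be the trace function of $\gamma\in\Gamma$. The next lemma combines Thurston's dimension count with Culler--Shalen theory. We give the proof because we need it with multiplicities.

\begin{lemma}\label{degree}
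Let $K$ be small, and let $\gamma=\mu^p\lambda^q$ be a slope that is not a boundary slope. Then the subscheme $I_\gamma=c$ of $\mathcal X$ has the same finite length for all $c\in\C$ that are not of the form $s^p+s^{-p}$ with $\Delta_K(s^2)=0$. Moreover $\mathcal X$ is a Cohen--Macaulay curve.
\end{lemma}

\pf Let $U$ be the variety of $k$-tuples $(A_1,\dots,A_k)$ of non-central matrices in $\SL(2,\C)$ with a common trace. It is smooth of dimension $2k+1$. Adjoining further non-central matrices $A_2',\dots,A_k'$ of the same trace gives a smooth map $U'\to U$ of relative dimension $2k-2$. Near an irreducible representation, the representation scheme is the locus where the two sections $A_i'=A_i$ and $A_i'=\beta(A)_i$ agree. Both sections lie in the hypersurface
$$\tr\bigl(A_1\cdots A_k(A_2'\cdots A_k')^{-1}\bigr)=\tr A_1.$$
Put $M_i=(A_2\cdots A_{i-1})A_i(A_2\cdots A_{i-1})^{-1}$. The derivative of this equation along the conjugacy class of $A_i'$ vanishes only if $A_1$ commutes with $M_i$. By irreducibility this fails for some $i$, so the hypersurface is smooth over $U$ there.

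The representation scheme is therefore cut out locally in $U$ by $2k-3$ equations. As $K$ is small, $\mathcal X$ has dimension at most one \cite[\S 2.4]{CCGLS}. So the scheme of irreducible representations is a local complete intersection of dimension $4$. It is a principal $\PSL(2,\C)$-bundle over $\mathcal X$, which is thus a Cohen--Macaulay curve.

The length of $I_\gamma=c$ can now be computed on the normalizations of the components of $\mathcal X$, weighted by their multiplicities. The remaining points of their smooth projective models are ideal points or reducible characters. At an ideal point $I_\gamma$ has a pole, by the hypotheses on $K$ and $\gamma$ \cite[Chapter I]{CGLS}. At a reducible character it has value $s^p+s^{-p}$ with $\Delta_K(s^2)=0$ \cite[\S 6]{CCGLS}. For all other values $c$, the length is the weighted sum of the degrees of $I_\gamma$.\qed

\medskip
Let $n_0$ be the length of the subscheme $I_\mu=0$ of $\mathcal X$. Among these {\em traceless} characters are exactly $d$ binary dihedral ones \cite{Kl}.

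\begin{corollary}\label{traceless}
If $K$ is small, then $n_+=(n_0-d)/2$ and $n_-=(n_0+d)/2$.
\end{corollary}

\pf The meridian of a small knot in $S^3$ is not a boundary slope \cite[Theorem 2.0.3]{CGLS}. As $\Delta_K(\pm1)\ne0$, Lemma \ref{degree} gives $n_0=n_++n_-$. Combine this with Theorem \ref{main}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{twobridge}:}~Suppose that $K$ is 2-bridge. For a p-rep in standard form, one entry of the defining matrix relation is Riley's polynomial, which has degree $d$ \cite{Ri}. So $n_++n_-\le d$, and Theorem \ref{main} gives $n_+=0$.

Now let $K$ be small and not 2-bridge. By Corollary \ref{traceless} we must show that $n_0>d$. The knot is not a satellite, and it has no essential Conway sphere because $\mu$ is not a boundary slope. By the orbifold theorem \cite{BP} and the classification of non-hyperbolic geometric orbifolds \cite{Du}, one of three cases occurs. In the first two we find an irreducible representation in $\PSL(2,\C)$ that sends $\mu$ to an involution and is non-abelian on the index two subgroup of $\Gamma$. As $H^2(\Gamma;\Z/2\Z)=0$, it lifts to a traceless representation that is not binary dihedral, and this suffices.

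\medskip
\noindent{\bf Case 1:}~The orbifold with cone angle $\pi$ along $K$ is hyperbolic. We take its holonomy.

\medskip
\noindent{\bf Case 2:}~$K$ is a Montesinos knot with $r\ge3$ tangles, of denominators $\alpha_i\ge2$. At most one $\alpha_i$ is even. The group $\Gamma$ maps onto the reflection group of a polygon with angles $\pi/\alpha_i$, and meridians go to reflections \cite[Chapter 12]{BZ}. If the polygon is hyperbolic, this group lies in $\PGL(2,\mathbb R)<\PSL(2,\C)$. If it is spherical, it has type $(2,3,3)$ or $(2,3,5)$, and we map to ${\rm SO}(3)$ by $g\mapsto\det(g)g$. If it is Euclidean, it has type $(3,3,3)$, and we send the three reflections to $(12),(13),(14)$ in $S_4<{\rm SO}(3)$.

\medskip
\noindent{\bf Case 3:}~$K$ is the $(a,b)$ torus knot with $a,b\ge3$. Here $\mathcal X$ has $(a-1)(b-1)/2$ components \cite{Mun}. Each contributes to $n_0$, by the proof of Lemma \ref{degree}. Since $\det K\le\max(a,b)$, we get $n_0>d$.\qed

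\medskip
\noindent{\bf Example:}~Torus knots show both kinds of behavior in Theorem \ref{local}. Write $\Gamma=\langle x,y:x^a=y^b\rangle$. The components of $\mathcal X$ are given by $I_x=2\cos(\pi i/a)$ and $I_y=2\cos(\pi j/b)$, where $0<i<a$, $0<j<b$ and $i\equiv j$ modulo $2$. Each carries one p-rep, of sign $(-1)^i$.

The $(3,4)$ torus knot has $d=1$. It has two negative p-reps and one positive p-rep, and all three reduce to the dihedral representation onto $S_3$. The $(3,5)$ torus knot has $d=0$. Its four p-reps form two pairs of opposite sign, lying over two representations onto $A_5\cong\SL(2,4)$.

\subsection{}
Theorem \ref{main} also says something about closed manifolds. For a slope $\gamma=\mu^p\lambda^q$, let $N_\pm(\gamma)$ be the length of the subscheme of $\mathcal X$ on which $\rho(\gamma)=\pm1$.

\begin{corollary}\label{surgery}
Let $K$ be small. Suppose that $p$ is even, that $\gamma$ is not a boundary slope, and that no root of $\Delta_K$ is a $p$-th root of unity. Then $N_+(\gamma)-N_-(\gamma)=d$.

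If both subschemes are reduced, then the fundamental group of the $p/q$-surgery on $K$ has the same number of conjugacy classes of irreducible representations in $\SL(2,\C)$ as in $\PSL(2,\C)$.
\end{corollary}

\pf As $\rho(\mu)$ is non-central, $\rho(\gamma)=a+b\rho(\mu)$ for regular functions $a,b$ on $\mathcal X$. Comparing discriminants gives
$$I_\gamma^2-4=b^2(I_\mu^2-4).$$
The scheme $b=0$ is the disjoint union of the schemes $\rho(\gamma)=\pm1$. Since $q$ is odd, $I_\gamma=I_\lambda$ at every p-rep. Twisting by the non-trivial character $\Gamma\to\{\pm1\}$ exchanges the schemes $I_\mu=2$ and $I_\mu=-2$, and it preserves $I_\gamma$ since $p$ is even. So the scheme $I_\gamma=\pm2$ has length $2N_\pm(\gamma)+2n_\pm$. These two lengths agree by Lemma \ref{degree}, and Theorem \ref{main} gives the first claim.

In the reduced case, the number of classes in $\SL(2,\C)$ is $N_+(\gamma)$. The classes in $\PSL(2,\C)$ are the orbits of twisting on the points with $\rho(\gamma)=\pm1$. The fixed points of twisting are the $d$ binary dihedral characters, and all of them have $\rho(\gamma)=\pm1$. So there are $(N_+(\gamma)+N_-(\gamma)+d)/2=N_+(\gamma)$ orbits.\qed

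\medskip
The last equality is a counterpart, for characters, of the conjectured Langlands duality between the skein modules of $\SL(2)$ and $\PGL(2)$ \cite{Jo}. We make no claim about the skein modules themselves.

\subsection{}
Smallness entered the proof of Theorem \ref{main} only through Lemma \ref{tree}. The same proof therefore gives the following.

\begin{theorem}\label{large}
Let $K$ be any knot with finitely many conjugacy classes of irreducible p-reps over $\F$. Then there are finitely many conjugacy classes of irreducible p-reps over $E$ whose traces are integral over $W$. Among these, counted with multiplicity, the negative ones outnumber the positive ones by $(\det K-1)/2$.
\end{theorem}

Thus each of the ten exceptional knots of \cite{CKKY} has either a curve of p-reps in characteristic $2$, or a p-rep with a trace that is not integral at some prime above $2$. Non-integral traces at odd primes cannot disturb the formula. It would be interesting to express the defect $n_--n_+-d$ in terms of the closed essential surfaces detected at the prime $2$.

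\begin{thebibliography}{CCGLS}

\bibitem[BP]{BP} M. Boileau and J. Porti, {\em Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque {\bf 272} (2001).

\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog, {\em Cohen--Macaulay modules on quadrics}, in Lecture Notes in Math. {\bf 1273}, Springer (1987), 58--116.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, {\em Knots}, de Gruyter (1985).

\bibitem[CKKY]{CKKY} Y. Cho, H. Kim, S. Kim and S. Yoon, {\em Computations of parabolic character schemes of knots}, arXiv:2608.06890.

\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, {\em Plane curves associated to character varieties of 3-manifolds}, Invent. Math. {\bf 118} (1994), 47--84.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, {\em Dehn surgery on knots}, Ann. of Math. {\bf 125} (1987), 237--300.

\bibitem[CS]{CS} M. Culler and P. B. Shalen, {\em Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. {\bf 117} (1983), 109--146.

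\bibitem[Du]{Du} W. D. Dunbar, {\em Geometric orbifolds}, Rev. Mat. Univ. Complut. Madrid {\bf 1} (1988), 67--99.

\bibitem[GM]{GM} \'A. Gonz\'alez-Prieto and J. Mart\'inez, {\em Parabolic character varieties of knots via quandle representations}, arXiv:2611.35327.

\bibitem[IK]{IK} A. Inoue and Y. Kabaya, {\em Quandle homology and complex volume}, Geom. Dedicata {\bf 171} (2014), 265--292.

\bibitem[Jo]{Jo} D. Jordan, {\em Langlands duality for skein modules of 3-manifolds}, arXiv:2302.14734.

\bibitem[KR]{KR} M. Khovanov and L. Rozansky, {\em Matrix factorizations and link homology}, Fund. Math. {\bf 199} (2008), 1--91.

\bibitem[Kl]{Kl} E. P. Klassen, {\em Representations of knot groups in ${\rm SU}(2)$}, Trans. Amer. Math. Soc. {\bf 326} (1991), 795--828.

\bibitem[Kn]{Kn} M.-A. Knus, {\em Quadratic and Hermitian Forms over Rings}, Springer (1991).

\bibitem[Li]{Li} X.-S. Lin, {\em A knot invariant via representation spaces}, J. Differential Geom. {\bf 35} (1992), 337--357.

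\bibitem[Mu]{Mu} D. Mumford, {\em Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971), 181--192.

\bibitem[Mun]{Mun} V. Mu\~noz, {\em The $\SL(2,\C)$-character varieties of torus knots}, Rev. Mat. Complut. {\bf 22} (2009), 489--497.

\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, {\em Algebraic construction of Witten's top Chern class}, Contemp. Math. {\bf 276} (2001), 229--249.

\bibitem[RW]{RW} A. W. Reid and G. S. Walsh, {\em Commensurability classes of 2-bridge knot complements}, Algebr. Geom. Topol. {\bf 8} (2008), 1031--1057.

\bibitem[Ri]{Ri} R. Riley, {\em Parabolic representations of knot groups, I}, Proc. London Math. Soc. {\bf 24} (1972), 217--242.

\bibitem[Se]{Se} J.-P. Serre, {\em Local Fields}, Springer (1979).

\bibitem[Ta]{Ta} D. E. Taylor, {\em The Geometry of the Classical Groups}, Heldermann (1992).

\end{thebibliography}

\end{document}
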